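\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Nonlinear Bulk Strain Waves on a Large Oscillating Mean\\ in a Waveguide on an Elastic Substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study periodic solutions of the Boussinesq-Klein-Gordon equation with initial data of non-zero mean. A d'Alembert-type solution is constructed to all orders in the small parameter $\ep$, and error estimates are proved for times of order $\ep^{-1}\ln(1/\ep)$. The mean values of the strain and of its time derivative may be as large as $O(\ep^{-1})$ and $O(\ep^{-1/2})$, up to an explicit threshold which is shown to be sharp. The waves obey two Ostrovsky equations whose coefficients depend on the amplitude of the mean. The Ostrovsky term vanishes at exactly one amplitude, and has the opposite sign above it.
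\end{abstract}

\section{Introduction}

An elastic layer softly bonded to a much heavier one acts as a waveguide on an elastic substrate. Long longitudinal strain waves in such a layer are modelled by the Boussinesq-Klein-Gordon (BKG) equation \cite{KSZ,KT1}, whose weakly-nonlinear solutions split into two waves governed by Ostrovsky equations. Periodic solutions of the Ostrovsky equation have zero mean, whereas the mean strain in the waveguide is arbitrary and oscillates in time. Khusnutdinova and Tranter \cite[Section 4]{KT2} reconciled the two descriptions by expanding the deviation from the mean. Their solution is formal. It has an $O(\ep)$ remainder, and is designed for initial mean values of order one and times of order $1/\ep$.

Here we extend all three of these limits, and prove the result. In Section 2 we recall what is known, and remove the variation of the wave speed by an exact change of variables. In Section 3 we construct the solution to any order and justify it for times of order $\ep^{-1}\ln(1/\ep)$, for all mean values which keep the long-wave speed real and away from zero (Theorem \ref{th1}). Section 4 examines the role of the amplitude of the mean. We recover the solution of \cite{KT2} as a special case, show that a large mean can cancel or reverse the Ostrovsky term (Theorem \ref{th2}), and prove that the threshold on the mean cannot be raised (Theorem \ref{th3}). Section 5 contains concluding remarks.

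\section{From the BKG equation to an equation with constant wave speed}

Let $c,\beta,\gamma>0$ and $\alpha\ne0$ be constants. The Cauchy problem for $2L$-periodic functions is
\begin{equation}
u_{tt}-c^2u_{xx}=\ep\Big[\frac{\alpha}{2}(u^2)_{xx}+\beta u_{ttxx}-\gamma u\Big],\qquad
u|_{t=0}=F_0+\tilde F(x),\quad u_t|_{t=0}=V_0+\tilde V(x).
\label{BKG}
\end{equation}
The functions $\tilde F,\tilde V$ are fixed, infinitely smooth and of zero mean, while the numbers $F_0,V_0$ may depend on $\ep$. We write $\|\cdot\|$ for the $L^2$ norm over a period and $\pa^{-1}$ for the zero-mean antiderivative. After inverting $1-\ep\beta\pa_x^2$, the problem becomes an ordinary differential equation in $H^1$ with a quadratic right-hand side. It therefore has a unique solution, which persists as long as $\|u\|_{H^1}$ stays bounded. Its mean is
\[
\langle u\rangle=F_0\cos\omega t+\frac{V_0}{\omega}\sin\omega t,\qquad \omega=\sqrt{\ep\gamma}.
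\]

The conflict between a non-zero mean and the Ostrovsky equation \cite{O} is known as the \textit{zero-mass contradiction}. Grimshaw \cite{G} resolved it on the line. For periodic data, Khusnutdinova, Moore and Pelinovsky \cite{KMP} proposed working with $\tilde u=u-\langle u\rangle$. They proved $H^1$ error estimates, including the first corrections, for $V_0=0$, fixed $F_0$ and $t=O(1/\ep)$. A d'Alembert-type expansion with the two slow times $\sqrt\ep\,t$ and $\ep t$ was introduced in \cite{KT1}, and was carried over to coupled equations in \cite{KT3}. Its formal extension to fixed $V_0\neq0$ is given in \cite[Appendix A]{KT1} and \cite{KT2}, and is also the version presented in the recent study \cite{NTK}. We are not aware of any error estimate for $V_0\ne0$. Logarithmically long times were reached by Hong and Jang \cite{HJ} for the leading-order Korteweg - de Vries (KdV) approximation of the ``good'' Boussinesq equation on the line. That result allows rough data, but involves neither a substrate nor an oscillating mean.

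The deviation from the mean satisfies
\begin{equation}
\tilde u_{tt}-c^2R\,\tilde u_{xx}=\ep\Big[\frac{\alpha}{2}(\tilde u^2)_{xx}+\beta\tilde u_{ttxx}-\gamma\tilde u\Big],\qquad
R=1+\frac{\ep\alpha}{c^2}\langle u\rangle=1+\rho\cos\theta,
\label{dev}
\end{equation}
where $\theta=\omega t-\theta_0$ with a constant $\theta_0$, and
\begin{equation}
\rho=\frac{|\alpha|}{c^2}\sqrt{\ep^2F_0^2+\frac{\ep V_0^2}{\gamma}}
\label{rho}
\end{equation}
measures the amplitude of the mean. In \cite{KMP} one has $\rho=O(\ep)$, and in \cite{KT2} one has $\rho=O(\sqrt\ep)$, so that $R-1$ is a perturbation. Until Section \ref{sec:break} we assume only that
\[
\rho\le\rho_0<1 .
\]
Below, $\ep$ is sufficiently small and $\mu=\sqrt\ep$. The letters $C,K$ denote positive constants which may change from line to line. They may depend on $\rho_0$, $\tilde F$, $\tilde V$, $L$, the coefficients of (\ref{BKG}), and the orders of the expansion and of the derivatives involved, but not on $\ep$, $F_0$, $V_0$ or time.

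We apply the classical \textit{Liouville-Green transformation} \cite{Olver},
\begin{equation}
s=\int_0^tR^{1/2}\dd t',\qquad \tilde u=R^{-1/4}w(x,s).
\label{LG}
\end{equation}
The terms with $w_s$ cancel in $\tilde u_{tt}=R^{3/4}w_{ss}+(R^{-1/4})_{tt}\,w$, and (\ref{dev}) becomes, exactly,
\begin{equation}
\cL w:=(1-\ep\beta\pa_x^2)(w_{ss}+\ep qw)-c^2w_{xx}+\ep pw=\frac{\ep a}{2}(w^2)_{xx},
\label{w}
\end{equation}
where
\[
a=\alpha R^{-5/4},\qquad p=\gamma R^{-1},\qquad q=\gamma R^{-3/4}(R^{-1/4})_{\theta\theta}.
\]
We also put $g=p+q$. With $R_0=1+\ep\alpha F_0/c^2$, the initial conditions are
\[
w|_{s=0}=\Phi:=R_0^{1/4}\tilde F,\qquad
w_s|_{s=0}=\Psi:=R_0^{-1/4}\Big(\tilde V+\frac{\ep\alpha V_0}{4c^2R_0}\tilde F\Big).
\]
They are uniformly bounded in every Sobolev space.

Let $\tau=\mu s$ and
\[
M_\nu=\frac1{2\pi}\int_0^{2\pi}(1+\rho\cos\theta)^\nu\dd\theta .
\]
Since $\mathrm d\tau/\mathrm d\theta=\sqrt{R/\gamma}$, the coefficients $a,p,q$ are periodic in $\tau$ with frequency $\varpi=\sqrt\gamma/M_{1/2}$, and all their $\tau$-derivatives are uniformly bounded. An overbar denotes the average in $\tau$, which is the average in $\theta$ with the weight $R^{1/2}/M_{1/2}$. Integrating by parts twice and using $R_{\theta\theta}=1-R$, we find
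\[
\int_0^{2\pi}R^{-1/4}(R^{-1/4})_{\theta\theta}\dd\theta
=-\frac1{16}\int_0^{2\pi}R_\theta^2R^{-5/2}\dd\theta
=-\frac1{24}\int_0^{2\pi}(1-R)R^{-3/2}\dd\theta .
\]
Therefore
\begin{equation}
\bar a=\alpha\,\frac{M_{-3/4}}{M_{1/2}},\qquad
\bar g=\gamma\,\frac{25M_{-1/2}-M_{-3/2}}{24M_{1/2}}.
\label{coef}
\end{equation}
We define periodic functions $A(\tau)$ and $B(\tau)$ by
\begin{equation}
A_\tau=a-\bar a,\qquad B_\tau=g-\bar g,\qquad \bar A=\bar B=0.
\label{AB}
\end{equation}
About the point where $\theta=0$ the functions $a,g$ are even and $A,B$ are odd. Hence
\begin{equation}
\overline{aA}=\overline{aB}=\overline{gA}=\overline{gB}=0.
\label{parity}
\end{equation}

\section{Initial-value problem with a large mean}

\subsection{Weakly-nonlinear solution: two Ostrovsky equations}

We adapt the multiple-scales procedure of \cite{KT1} to equation (\ref{w}), seeking
\[
w\sim\sum_{j\ge0}\mu^jw_j(\xi_-,\xi_+,\tau,T),\qquad \xi_\pm=x\pm cs,\quad \tau=\mu s,\quad T=\ep s .
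\]
Let $\pa_\pm=\pa/\pa\xi_\pm$ and $D=c(\pa_+-\pa_-)$. Then $\pa_x=\pa_++\pa_-$ and $\pa_s=D+\mu\pa_\tau+\mu^2\pa_T$, so that $\cL=\sum_{i=0}^6\mu^i\cL_i$ with
\begin{align*}
\cL_0&=-4c^2\pa_+\pa_-, & \cL_1&=2D\pa_\tau,\\
\cL_2&=\pa_\tau^2+2D\pa_T-\beta D^2\pa_x^2+g, & \cL_3&=2(\pa_T-\beta D\pa_x^2)\pa_\tau .
\end{align*}
The remaining $\cL_i$ are also differential operators whose coefficients depend only on $\tau$. At $O(\mu^n)$ we require
\begin{equation}
\sum_{i=0}^6\cL_iw_{n-i}=\frac a2\,\pa_x^2\sum_{i+j=n-2}w_iw_j ,
\tag{$H_n$}
\end{equation}
where terms with a negative index are zero.

Let $\cA$ be the class of smooth real functions of $(\xi_-,\xi_+,\tau,T)$, $T\ge0$, with three properties. They are periodic in $\xi_\pm$ and $\tau$; they contain no Fourier modes $e^{i(k_+\xi_++k_-\xi_-)}$ with $k_++k_-=0$; and they and each of their derivatives are bounded by $Ce^{KT}$. The second property says that the mean in $x$ is zero. Each $h\in\cA$ splits as $h=h^++h^-+h^c$, where $h^\pm$ contains the modes with $k_\mp=0$ and $h^c$ those with $k_+k_-\neq0$. The operators $\cL_i$ preserve $\cA$ and this splitting. The operator $\cL_0$ annihilates $h^\pm$ and is invertible on the functions $h^c$. Also, $\pa_x^2(h_1h_2)\in\cA$ for $h_1,h_2\in\cA$.

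Equations $(H_0)$ and $(H_1)$ hold if $w_0=f^+(\xi_+,T)+f^-(\xi_-,T)$ and $w_1^c=0$. Writing $\xi$ for $\xi_\pm$, the $\pm$ parts of $(H_2)$ are
\[
\pm2c\,\big(\pa_\tau w_1^\pm+f_T^\pm\big)_\xi=\big(af^\pm f^\pm_\xi+\beta c^2f^\pm_{\xi\xi\xi}\big)_\xi-gf^\pm .
\]
Their averages in $\tau$ are two Ostrovsky equations with the constant coefficients (\ref{coef}),
\begin{equation}
\big(\mp2cf^\pm_T+\bar af^\pm f^\pm_\xi+\beta c^2f^\pm_{\xi\xi\xi}\big)_\xi=\bar gf^\pm ,
\label{Ost}
\end{equation}
which we solve in the class of zero-mean functions. (For the averaging of an oscillating nonlinearity in KdV-type equations see \cite{PS}.) The oscillating parts are solved by
\begin{equation}
w_1^\pm=\pm\cN_\tau[f^\pm],\qquad \cN_\tau[f]=\frac1{2c}\Big(A(\tau)ff_\xi-B(\tau)\pa^{-1}f\Big).
\label{w1}
\end{equation}
In the $\tau$-averages of the $\pm$ parts of $(H_3)$, only the terms containing $gw_1$ and $aw_0w_1$ could survive. They vanish by (\ref{parity}), so these averaged equations hold as well.

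We choose the initial conditions
\begin{equation}
f^\pm|_{T=0}=\phi^\pm\mp\mu\,\cN_0[\phi^\pm],\qquad \phi^\pm=\frac12\Big(\Phi\pm\frac1c\pa^{-1}\Psi\Big).
\label{IC}
\end{equation}
The second term compensates for the initial value of $w_1$, so no additional equation has to be solved at $O(\mu)$. Indeed, at $s=0$ we have $f^\pm+\mu w_1^\pm=\phi^\pm+\mu^2e^\pm$, where $e^\pm$ have zero mean and are uniformly bounded in every Sobolev space.

The higher orders are found by induction. Let $j\ge2$, and suppose that $w_0,\dots,w_{j-1}\in\cA$ satisfy $(H_0),\dots,(H_{j-1})$, the $\pm$ parts of $(H_j)$, and the $\tau$-averages of the $\pm$ parts of $(H_{j+1})$. None of these conditions involves $w_j$ or $w_{j+1}$. The $c$ part of $(H_j)$ then determines $w_j^c$. The $\pm$ parts of $(H_{j+1})$ prescribe $\pa_\xi\pa_\tau w_j^\pm$ as known functions with zero averages in $\xi$ and in $\tau$. They determine $w_j^\pm$ up to its $\tau$-average $v^\pm(\xi,T)$. Finally, the averaged $\pm$ parts of $(H_{j+2})$ are the linearised Ostrovsky equations
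\begin{equation}
\big(\mp2cv^\pm_T+\bar a(f^\pm v^\pm)_\xi+\beta c^2v^\pm_{\xi\xi\xi}\big)_\xi-\bar gv^\pm=S_j^\pm(\xi,T)
\label{lin}
\end{equation}
with known sources $S_j^\pm\in\cA$. They are uncoupled, because $\pa_x^2(f^\pm v^\mp)$ has only a $c$ part. At $s=0$ we impose
\[
w_j=-\delta_{j2}(e^++e^-),\qquad Dw_j+\pa_\tau w_{j-1}+\pa_Tw_{j-2}=-\delta_{j2}\,c\,(e^+-e^-)_x ,
\]
where $\delta_{j2}$ is the Kronecker symbol. These conditions prescribe $v^++v^-$ and $(v^+-v^-)_x$ as zero-mean functions, and so fix $v^\pm|_{T=0}$. To close the induction we have to show that $f^\pm$ and $v^\pm$ belong to $\cA$.

\subsection{Growth of the wave profiles}

Dropping the superscripts, we write (\ref{Ost}) as
\[
f_T=\alpha_1ff_\xi+\beta_1f_{\xi\xi\xi}-\gamma_1\pa^{-1}f,\qquad
(\alpha_1,\beta_1,\gamma_1)=\pm\frac1{2c}(\bar a,\beta c^2,\bar g).
\]
The operator $\pa^{-1}$ is bounded and skew-symmetric on zero-mean functions in every Sobolev space. Local smooth solutions of (\ref{Ost}) and (\ref{lin}) are therefore obtained by parabolic regularisation, as for the KdV equation \cite{Temam}, and the following bounds make them global. The quantities
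\[
\int f^2\dd\xi,\qquad \int\Big(\beta c^2f_\xi^2-\frac{\bar a}3f^3-\bar g\,(\pa^{-1}f)^2\Big)\dd\xi
\]
are conserved. Since $|\int f^3\dd\xi|\le C\|f\|^2\|f_\xi\|$, we have, whatever the sign of $\bar g$,
\begin{equation}
\|f\|_{H^1}\le C\qquad\text{for all }T\ge0 .
\label{H1}
\end{equation}

The usual estimate for higher derivatives involves $\|f_\xi\|_{L^\infty}$, which (\ref{H1}) does not control. We avoid it by modifying the energy. Let $n\ge0$, and let a zero-mean function $z$ satisfy
\begin{equation}
z_T=\beta_1z_{\xi\xi\xi}+\alpha_1(fz)_\xi+n\alpha_1f_\xi z-\gamma_1\pa^{-1}z+h .
\label{z}
\end{equation}
Put $Z=\pa^{-1}z$. As $\pa^{-1}$ maps $L^1$ to $L^\infty$, (\ref{H1}) gives $\|Z_T-\beta_1Z_{\xi\xi\xi}\|\le C(\|z\|+\|h\|)$. It also gives $\|f_T-\beta_1f_{\xi\xi\xi}\|\le C$. Using $2ZZ_{\xi\xi\xi}=(Z^2)_{\xi\xi\xi}-3(z^2)_\xi$, we obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dT}\|z\|^2&=(2n+1)\alpha_1\int f_\xi z^2\dd\xi+2\int zh\dd\xi,\\
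\frac{\mathrm d}{\mathrm dT}\int fZ^2\dd\xi&=3\beta_1\int f_\xi z^2\dd\xi+O\big(\|z\|^2+\|h\|^2\big).
\end{align*}
Hence, for a sufficiently large constant $C_1$, the function
\[
G=\|z\|^2-\frac{(2n+1)\alpha_1}{3\beta_1}\int fZ^2\dd\xi+C_1\|Z\|^2
\]
satisfies $\|z\|^2\le G\le C\|z\|^2$ and $G_T\le C(G+\|h\|^2)$.

For $n\ge2$ the function $z=\pa_\xi^nf$ satisfies (\ref{z}), where $h$ is a linear combination of the products $\pa_\xi^if\,\pa_\xi^jf$ with $2\le i,j\le n-1$. Therefore
\[
\|h\|^2\le C\|f\|_{H^{n-1}}^3\|z\|\le\|z\|^2+C\|f\|_{H^{n-1}}^6 .
\]
Gronwall's inequality and induction on $n$ give $\|f\|_{H^n}\le Ce^{KT}$. For $n\ge0$ the function $z=\pa_\xi^nv$ also satisfies (\ref{z}). Now $h$ contains only the source, derivatives of $f$, and derivatives of $v$ of order less than $n$, so the same induction applies. Derivatives in $T$ are expressed through the equations. Thus $f^\pm,v^\pm\in\cA$, and every $w_j$ exists and belongs to $\cA$.

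Fix $N\ge5$ and regard $W=\sum_{j=0}^N\mu^jw_j$ as a function of $(x,s)$. By construction, $W$ and its residual $\varrho=\frac12\ep a(W^2)_{xx}-\cL W$ have zero mean, and
\begin{equation}
\|\varrho\|_{H^1}\le C\mu^{N+1}e^{KT},\qquad W|_{s=0}=\Phi,\qquad \big\|W_s|_{s=0}-\Psi\big\|_{H^1}\le C\mu^{N+1}.
\label{res}
\end{equation}

\subsection{Linearised problem: resonant and non-resonant interactions}

Let $J=(1-\ep\beta\pa_x^2)^{-1/2}$ and $\Lambda=J\pa_x$. The operator $\Lambda$ is skew-symmetric with symbol $i\Omega(k)$, where, uniformly in $k$,
\begin{equation}
\Omega(k)=\frac{k}{\sqrt{1+\ep\beta k^2}}=k-\frac{\ep\beta}2k^3+O(\ep^2|k|^5).
\label{Om}
\end{equation}
All wavenumbers below are non-zero multiples of $\pi/L$, so $1/C\le|\Omega(k)|\le C/\mu$. We consider zero-mean real solutions $r,y\in C^1(L^2)$ of the system
\begin{equation}
r_s=c\Lambda y,\qquad y_s=c\Lambda\big(r+\ep c^{-2}aWr\big)+h,
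\label{ry}
\end{equation}
and estimate $X=(\|r\|^2+\|y\|^2)^{1/2}$. To reach logarithmic times we need a growth rate $C\ep$, although the higher norms of $f^\pm$ may grow. We use a normal-form correction to the energy, an idea due to \cite{Shatah,HITW}; for the periodic KdV equation see \cite{BIT}. The additional difficulty here is that the oscillations of $a$ can resonate with triads of waves.

Put $\ell=\ep^{-1/16}$. We work on the interval $0\le T\le2\kappa\ln(1/\ep)$, with $\kappa>0$ so small that $e^{KT}\le\ell^{1/2}$ in the finitely many bounds on $w_0,\dots,w_N$ that are used. Let $\sigma=\pm$, and regard $f^\sigma$ as a function of $(x,s)$. Then (\ref{Ost}), (\ref{H1}) and (\ref{Om}) give
\begin{gather}
\|f^\sigma\|_{H^5}\le C\ell^{1/2},\qquad \|W\|_{L^\infty}+\mu\|W_x\|_{L^\infty}\le C,\label{b1}\\
\Big\|(aW)_s-ca\sum_\sigma\sigma\Lambda f^\sigma\Big\|_{L^\infty}\le C,\qquad \|f^\sigma_s-\sigma c\Lambda f^\sigma\|\le C\ep .\label{b2}
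\end{gather}
The energy $E_0=\int(y^2+r^2+\ep c^{-2}aWr^2)\dd x=(1+O(\ep))X^2$ satisfies
\begin{equation}
\frac{\mathrm dE_0}{\mathrm ds}=\frac{\ep}{c^2}\int(aW)_sr^2\dd x+2\int yh\dd x=Q+O\big(\ep X^2+X\|h\|\big),
\label{E0}
\end{equation}
where $Q=\ep c^{-1}a\sum_\sigma\sigma\int r^2\Lambda f^\sigma\dd x$. We write $r=r^++r^-$, where $r^\pm=(r\pm y)/2$ obey
\begin{equation}
r^\pm_s=\pm c\Lambda r^\pm\pm\tfrac12\big(\ep c^{-1}a\Lambda(Wr)+h\big).
\label{rpm}
\end{equation}
Expanding $a=\sum_ma_me^{im\varpi\tau}$, and using subscripts for Fourier coefficients in $x$, we have
\[
Q=\frac{2L\ep}{c}\sum i\sigma\Omega(k)\,\Pi,\qquad
\Pi=a_me^{im\varpi\mu s}f_k^\sigma\,r_{k_1}^{\sigma_1}r_{k_2}^{\sigma_2}.
\]
The sum is over $m\in\mathbb Z$, the signs $\sigma,\sigma_1,\sigma_2$, and the triads $k+k_1+k_2=0$. With $\Omega=\Omega(k)$ and $\Omega_i=\Omega(k_i)$, the leading-order frequency of $\Pi$ is
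\[
\Delta=c\Theta+m\varpi\mu,\qquad \Theta=\sigma\Omega+\sigma_1\Omega_1+\sigma_2\Omega_2 .
\]

We first bound $\Theta$ from below. Let $n_1\le n_2<n_3=n_1+n_2$ be the moduli of the three wavenumbers, and let $J_i=\Omega(n_i)/n_i$, so that $J_1\ge J_2>J_3$. As $\Omega(\cdot)$ is odd and increasing, the least value of $|\Theta|$ over all signs is
\begin{align*}
\Omega(n_1)+\Omega(n_2)-\Omega(n_3)&\ge n_1(J_1-J_3)\ge\frac{n_1(J_1^2-J_3^2)}{2J_1}\\
&=\frac{\ep\beta}2n_1J_1J_3^2(n_3^2-n_1^2)\ge\frac{3\ep\beta}8\,\Omega(n_1)\Omega(n_3)^2 .
\end{align*}
In particular $|\Omega|\le|\Omega_1|+|\Omega_2|$, and there is a constant $\eta>0$ such that
\begin{equation}
c|\Theta|\ge\frac38c\beta\ep\,|\Omega\,\Omega_1\Omega_2|\ge2\eta\ep\,|\Omega|\big(|\Omega_1|+|\Omega_2|\big).
\label{Theta}
\end{equation}
Let $k_*\ge1$ be a constant, to be chosen below. We divide the terms of $Q$ into three groups, which do not depend on $s$.

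\smallskip
\textit{Low modes and tails.} These are the terms with $|k|\le k_*$, or $|k|>\ell$, or $|m|>\ell$. The sum of $|r_{k_1}^{\sigma_1}r_{k_2}^{\sigma_2}|$ at fixed $k$ is at most $CX^2$. Moreover, $\sum|a_m|\le C$, $\sum_{|m|>\ell}|a_m|\le C/\ell$ and $\sum_{|k|>\ell}|kf^\sigma_k|\le C\ell^{-1/2}\|f^\sigma\|_{H^2}$. By (\ref{H1}) and (\ref{b1}), this group contributes at most $Ck_*^{1/2}\ep X^2$.

\smallskip
\textit{Resonant terms.} These are the remaining terms for which
\begin{equation}
|\Delta|<\eta\ep\,|\Omega|\big(|\Omega_1|+|\Omega_2|\big).
\label{reson}
\end{equation}
By (\ref{Theta}) we have $|\Delta|<c|\Theta|/2$, and hence $c|\Theta|/2<|m|\varpi\mu$. Thus $m\ne0$, $|\Theta|\le C\ell\mu$ and $|\Omega_1\Omega_2|\le C\ell/\mu$. The smaller of $|\Omega_1|,|\Omega_2|$ is then at most $C\ell^{1/2}\ep^{-1/4}=o(1/\mu)$, and so is comparable with the modulus of its wavenumber. Since $|k_1+k_2|\le\ell$, we obtain
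\[
|k_1|,|k_2|\le C\ell^{1/2}\ep^{-1/4},\qquad |\Delta|\le C\ell^{3/2}\ep^{3/4}.
\]
By (\ref{Om}), $\sigma k+\sigma_1k_1+\sigma_2k_2=\Theta+O(\ell^{3/2}\ep^{1/4})=o(1)$. If the three signs were not all equal, the left-hand side would have modulus at least $2\pi/L$. Hence $\sigma=\sigma_1=\sigma_2$. Using (\ref{Om}) again, together with $k^3+k_1^3+k_2^3=-3kk_1^2-3k^2k_1$, we find
\[
\tfrac32\sigma c\beta\ep\,kk_1^2+m\varpi\mu=O\big(\ell^{5/2}\ep^{3/4}\big).
\]
Let $k^\circ=-2\sigma m\varpi/(3c\beta\mu k_1^2)$. Division by $m\varpi\mu$ gives $k/k^\circ=1+O(\ell^{5/2}\ep^{1/4})$. As $|k|\le\ell$, it follows that
\[
|k-k^\circ|\le C\ell^{7/2}\ep^{1/4}=C\ep^{1/32}<\frac{\pi}{2L}.
\]
So, for given $m$ and $\sigma$, each $k_1$ is paired with at most one $k_2$. By symmetry, each $k_2$ is paired with at most one $k_1$. The Cauchy-Schwarz inequality and (\ref{H1}) now bound the contribution of this group by
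\[
C\ep\sum_m|a_m|\,\sup_{k,\sigma}|kf_k^\sigma|\,X^2\le C\ep X^2 .
\]

\smallskip
\textit{Non-resonant terms.} For all other terms (\ref{reson}) fails and $k_*<|k|\le\ell$. Therefore $b=\ep\sigma\Omega/\Delta$ satisfies
\begin{equation}
|b|\big(|\Omega_1|+|\Omega_2|\big)\le\frac1\eta,\qquad |b|\le\frac1{\eta|\Omega|}\le\frac C{|k|}.
\label{b}
\end{equation}
Summing over this group, we define
\[
E_1=-\frac{2L}{c}\,\mathrm{Re}\sum b\,\Pi .
\]
Then $|E_1|\le CX^2/k_*$ with $C$ independent of $k_*$, and we fix $k_*$ so that $|E_1|\le X^2/4$. When $E_1$ is differentiated, the part $i\Delta\Pi$ of $\mathrm d\Pi/\mathrm ds$ cancels the contribution of this group to $Q=\mathrm{Re}\,Q$. Two kinds of terms are left. Those containing $f_s^\sigma-\sigma c\Lambda f^\sigma$ are bounded by $C\ep X^2$, by (\ref{b2}) and the square summability of $1/|k|$. Those containing the last term of (\ref{rpm}) are bounded by $C(\ep\|Wr\|+\|h\|)X$, because $\sum|f_k^\sigma|\le C$ and the first inequality in (\ref{b}) absorbs the operator $\Lambda$.

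\smallskip
Combining the three groups with (\ref{E0}), we see that $E=E_0+E_1$ satisfies $X^2/2\le E\le2X^2$ and $E_s\le C(\ep X+\|h\|)X$. Integrating the resulting inequality for $E^{1/2}$, we arrive at
\begin{equation}
X(s)\le CX(0)+C\int_0^s\big(\ep X+\|h\|\big)\dd s' .
\label{stab}
\end{equation}
The same constant $C$ serves if $\kappa$ is decreased.

\subsection{Nonlinear problem: the error estimate}

Let $r=w-W$ and $y=(c\Lambda)^{-1}r_s$. Applying $J^2$ to the equation $\cL r=\ep a(Wr+r^2/2)_{xx}+\varrho$, we obtain the system (\ref{ry}) with
\[
h=\frac{\ep a}{2c}\Lambda(r^2)+(c\Lambda)^{-1}\big[J^2\varrho-\ep(q+pJ^2)r\big].
\]
The pair $(r_x,y_x)$ solves the same system with the source $h_1=h_x+\ep c^{-1}a\Lambda(W_xr)$. Denote the $L^2$ norms of the two pairs by $X_0$ and $X_1$, and note that $\|r\|_{L^\infty}\le C\|r\|_{H^1}\le CX_1$. By (\ref{res}), both $X_0$ and $X_1$ are initially $O(\mu^{N+1})$. As long as $X_1\le\mu$, the bounds on $\Omega$ and (\ref{b1}) give
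\[
\|h\|\le C\big(\ep X_0+\|\varrho\|\big),\qquad \|h_1\|\le C\big(\ep X_1+X_0+\|\varrho_x\|\big).
\]
We apply (\ref{stab}) to both pairs. For $Y=X_0+\ep X_1$ this yields
\[
Y(s)\le C\mu^{N+1}+C\int_0^s\big(\ep Y+\mu^{N+1}e^{K\ep s'}\big)\dd s' .
\]
By Gronwall's inequality $Y\le C\mu^{N-1}e^{KT}$, and so $X_1\le C\mu^{N-3}e^{KT}$.

We now decrease $\kappa$ so that $e^{KT}\le\ep^{-1/4}$ for this value of $K$. Since $N\ge5$, we get $X_1\le C\mu^{3/2}\le\mu/2$. By continuity the assumption $X_1\le\mu$ never fails, and the solution exists on the whole interval $0\le T\le2\kappa\ln(1/\ep)$. Given $n\ge2$, take $N=n+3$. The terms $\mu^jw_j$ with $n\le j\le N$ are $O(\mu^ne^{KT})$ in $H^1$ and can be moved into the error. Returning to $u$ by (\ref{LG}), and using $T\le2\ep t$, we have proved the main result.

\begin{theorem}\label{th1}
For every $\rho_0<1$ and every integer $n\ge2$ there are positive constants $\ep_0,\kappa,C,K$, with $K\kappa\le1/4$, such that the following holds. If $0<\ep<\ep_0$ and the amplitude \eqref{rho} satisfies $\rho\le\rho_0$, then the solution of \eqref{BKG} exists for $0\le t\le\kappa\,\ep^{-1}\ln(1/\ep)$, and on this interval
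\[
\Big\|u-\langle u\rangle-R^{-1/4}\sum_{j=0}^{n-1}\ep^{j/2}w_j\Big\|_{H^1}\le C\ep^{n/2}e^{K\ep t}.
\]
In particular, in $H^1$ and hence uniformly in $x$,
\begin{align}
u(x,t)={}&F_0\cos\omega t+\frac{V_0}{\omega}\sin\omega t\nonumber\\
&+R^{-1/4}\sum_\pm\Big[f^\pm\pm\frac{\sqrt\ep}{2c}\Big(Af^\pm f^\pm_\xi-B\,\pa^{-1}f^\pm\Big)\Big]+O\big(\ep e^{K\ep t}\big).
\label{main}
\end{align}
Here $s=\int_0^tR^{1/2}\dd t'$, the functions $f^\pm=f^\pm(x\pm cs,\ep s)$ solve the Ostrovsky equations \eqref{Ost} with the coefficients \eqref{coef} and the initial conditions \eqref{IC}, and $A,B$ are given by \eqref{AB} at $\tau=\sqrt\ep\,s$.
\end{theorem}

\section{Dependence on the amplitude of the mean}

\subsection{Fixed mean values: the earlier solution}

Let $F_0,V_0$ be fixed and $t\le T_0/\ep$. Then $\rho$, $A$ and $B$ are $O(\sqrt\ep)$, so the terms with $A$ and $B$ in (\ref{IC}) and (\ref{main}) are $O(\ep)$. From (\ref{coef}),
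\[
\bar a=\alpha\Big(1+\frac{25}{64}\rho^2+O(\rho^4)\Big),\qquad \bar g=\gamma\Big(1+\frac7{32}\rho^2+O(\rho^4)\Big).
\]
On bounded intervals of $T$, the energy estimate for a difference of smooth solutions shows that $f^\pm$ depend in a Lipschitz way on the data and the coefficients. We may thus replace $\bar a,\bar g,\Phi,\Psi$ by $\alpha,\gamma,\tilde F,\tilde V$ with an error $O(\ep)$. Next we expand $R^{-1/4}$ and $R^{1/2}$ in powers of $\rho\cos\theta$. The cubic term has zero average and contributes $O(\rho^3/\omega)=O(\ep)$ to $s$. We find
\begin{align*}
R^{-1/4}={}&1-\sqrt\ep\,\frac{\alpha V_0}{4c^2\sqrt\gamma}\sin\omega t+O(\ep),\\
cs={}&ct+\frac{\alpha V_0}{2c\gamma}(1-\cos\omega t)-\frac{\alpha^2V_0^2}{16c^3\gamma}\,\ep t
+\frac{\sqrt\ep\,\alpha}{2c\sqrt\gamma}\Big(F_0\sin\omega t+\frac{\alpha V_0^2}{16c^2\gamma}\sin2\omega t\Big)+O(\ep).
\end{align*}
Substituting into (\ref{main}) and expanding $f^\pm$ in the $O(\sqrt\ep)$ part of the phase gives the solution of \cite[Section 4]{KT2} term by term. Its $O(\ep)$ remainder is therefore justified, provided that two constants of integration are fixed as above. The antiderivative of $\tilde V$ must have zero mean, as in \cite{NTK}. In the characteristic variables of \cite{KT2}, $\cos\omega t$ must be read as $\cos\omega t-1$, so that they reduce to $x$ at $t=0$.

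That solution does not extend to large means. The average wave speed is
\[
cM_{1/2}=c\Big(1-\frac{\rho^2}{16}-\frac{15\rho^4}{1024}-\dots\Big),
\]
and its only correction to $c$ is the part of the $\rho^2$ term which contains $V_0$. The omitted phase at $t=1/\ep$ is of order one as soon as $V_0\sim\ep^{-1/4}$ or $F_0\sim\ep^{-1/2}$. Formula (\ref{main}) holds up to $V_0\sim\ep^{-1/2}$ and $F_0\sim\ep^{-1}$, and still requires solving only two equations with constant coefficients.

\subsection{Large mean values: reversal of the Ostrovsky term}

The binomial series and the identity $\binom{-3/2}{2n}=(4n+1)\binom{-1/2}{2n}$ give
\[
M_{-1/2}=\sum_{n\ge0}d_n\rho^{2n},\qquad M_{-3/2}=\sum_{n\ge0}(4n+1)d_n\rho^{2n},\qquad d_n=\frac1{64^n}\binom{4n}{2n}\binom{2n}{n}.
\]
Hence (\ref{coef}) takes the form
\[
\bar g=\frac{\gamma\,\Gamma(\rho)}{M_{1/2}},\qquad \Gamma(\rho)=\sum_{n\ge0}\Big(1-\frac n6\Big)d_n\rho^{2n}.
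\]
Every non-zero term of the series for $\rho^{-12}\Gamma(\rho)$ is strictly decreasing on $(0,1)$. Moreover $\Gamma(0)=1$, while $d_n\sim1/(\sqrt2\,\pi n)$ by Stirling's formula, so that $\Gamma\to-\infty$ as $\rho\to1$. Thus $\Gamma$ has exactly one zero. Together with Theorem \ref{th1}, this proves the following statement.

\begin{theorem}\label{th2}
There is a number $\rho_*\in(0,1)$, independent of all parameters of the problem, such that $\bar g>0$ for $\rho<\rho_*$, $\bar g=0$ for $\rho=\rho_*$, and $\bar g<0$ for $\rho_*<\rho<1$. For $\rho=\rho_*$, formula \eqref{main} holds with $f^\pm$ solving the KdV equations
\[
\mp2cf_T^\pm+\bar af^\pm f^\pm_\xi+\beta c^2f^\pm_{\xi\xi\xi}=0,
\]
although $\gamma>0$.
\end{theorem}

In terms of the complete elliptic integrals $\mathbf K,\mathbf E$ with parameter $2\rho/(1+\rho)$, we have
\[
M_{-1/2}=\frac{2\mathbf K}{\pi\sqrt{1+\rho}},\qquad M_{-3/2}=\frac{2\mathbf E}{\pi(1-\rho)\sqrt{1+\rho}},
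\]
so $\rho_*$ is the root of $\mathbf E=25(1-\rho)\mathbf K$. The approximations $\mathbf E\approx1$ and $\mathbf K\approx\frac12\ln\frac{32}{1-\rho}$ place it near $0.99$.

The sign of $\bar g$ separates two qualitatively different models. On the line, the Ostrovsky equation has no solitary waves for \textit{normal dispersion}, $\beta\bar g>0$ \cite{GS}, but supports them for \textit{anomalous dispersion}, $\beta\bar g<0$ \cite{OS}. One and the same BKG equation thus leads to both models, and to the integrable equation between them, according to the mean of its initial data.

\subsection{Mean values above the threshold: breakdown of the solution}\label{sec:break}

Now let $\rho\ge\rho_1>1$, and assume that
\begin{equation}
\int_{-L}^L\tilde F\,\pa^{-1}\tilde V\dd x\ne0 .
\label{gen}
\end{equation}
This means that the two waves in d'Alembert's formula have different $L^2$ norms. It holds, for example, for every non-trivial uni-directional initial condition $\tilde V=\pm c\tilde F_x$. We combine a convexity argument of the kind used by Levine \cite{Levine} with the conservation of momentum. The constants now depend on $\rho_1$ in place of $\rho_0$.

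Let $\delta=(\rho_1-1)/2$, and choose $b_0>0$ so that $\|\tilde u\|_{H^1}\le b_0/\ep$ implies $\ep|\alpha\tilde u|\le c^2\delta$. Suppose that this $H^1$ bound holds at all times $t\le4\pi/\omega$ at which the solution exists. Then the solution exists on $[0,4\pi/\omega]$. By (\ref{dev}), the function $U=\pa^{-1}\tilde u$ satisfies
\begin{equation}
(1-\ep\beta\pa_x^2)U_{tt}=\Big(c^2R\tilde u+\frac{\ep\alpha}2\tilde u^2\Big)_x-\ep\gamma U .
\label{U}
\end{equation}
Introduce
\[
I=\|U\|^2+\ep\beta\|\tilde u\|^2,\qquad \mathcal K=\|U_t\|^2+\ep\beta\|\tilde u_t\|^2,\qquad P=\int(\tilde uU_t+\ep\beta\tilde u_x\tilde u_t)\dd x .
\]
Multiplying (\ref{U}) by $\tilde u$ and integrating shows that $P$ is conserved, and (\ref{gen}) gives $|P|\ge1/C$. Since $|P|\le C\|\tilde u\|_{H^1}\mathcal K^{1/2}$, we have $\mathcal K\ge\ep^2/C$.

The interval $[0,4\pi/\omega]$ contains a subinterval $|t-t_1|\le t_0/\mu$ on which $R\le-\delta$, where $t_0>0$ depends only on $\rho_1$ and $\gamma$. On this subinterval, multiplying (\ref{U}) by $U$ and using Poincar\'e's inequality, we find
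\[
I_{tt}=2\mathcal K-\int(2c^2R+\ep\alpha\tilde u)\,\tilde u^2\dd x-2\ep\gamma\|U\|^2\ge2\mathcal K+\lambda^2I
\]
with a constant $\lambda>0$. At the end points $I\le C\ep^{-2}$, so the maximum principle gives
\[
I(t)\le C\ep^{-2}\,\frac{\cosh\lambda(t-t_1)}{\cosh(\lambda t_0/\mu)} .
\]
Thus $I(t_1\pm1)$ is smaller than any power of $\ep$. On the other hand, $I\ge0$ and $I_{tt}\ge\ep^2/C$ imply $I(t_1+1)+I(t_1-1)\ge\ep^2/C$. This contradiction proves our last result.

\begin{theorem}\label{th3}
Let $\rho_1>1$, and let \eqref{gen} hold. There are $b_0,\ep_0>0$ such that, for $0<\ep<\ep_0$ and all $F_0,V_0$ with $\rho\ge\rho_1$, the solution of \eqref{BKG} satisfies $\|u-\langle u\rangle\|_{H^1}>b_0/\ep$ at some time $t\le4\pi/\sqrt{\ep\gamma}$.
\end{theorem}

For such data, any approximation of $\tilde u$ which is bounded in $H^1$ fails long before the time $1/\ep$. The threshold $1$ in Theorem \ref{th1} is therefore sharp.

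\section{Conclusions}

We have constructed and justified a d'Alembert-type solution of the periodic Cauchy problem for the BKG equation. The estimates of \cite{KMP} required $V_0=0$, $F_0=O(1)$ and $t=O(1/\ep)$, and the formal solution of \cite{KT2} allowed $V_0=O(1)$. The present solution is valid to any order, for $t\le\kappa\ep^{-1}\ln(1/\ep)$, and for all mean values with $\rho\le\rho_0<1$. For $\rho\ge\rho_1>1$ the weakly-nonlinear description generically fails. In the new range the mean changes the coefficients of the Ostrovsky equations as well as the phases of the waves, and it can cancel or reverse the effect of the substrate.

Our results concern the BKG equation itself, with smooth data and a fixed period. When $\rho$ is of order one the mean strain changes the stiffness by a finite factor, and a particular material may require further nonlinear terms in the model. We do not claim that the logarithmic time scale is optimal, and we have not treated the transition $\rho\to1$, where the transformation (\ref{LG}) becomes singular. It would be natural to apply the same approach to coupled Boussinesq equations and to the scattering of periodic waves by delamination.

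\end{document}
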